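\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Stability of unital graph C*-algebras]{A short proof of the stability criterion for unital graph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Bellier and Shulman that determines which unital graph C*-algebras are operator norm stable. We also prove directly their decomposition theorem and their criterion for residual finite-dimensionality. The three proofs are independent of one another.
\end{abstract}

\maketitle

\section{Introduction}

Many properties of a graph C*-algebra can be read off from the graph. For graphs with finitely many vertices, Bellier and Shulman \cite{BS} showed how to read off residual finite-dimensionality (the RFD property) and operator norm stability (matricial semiprojectivity). They prove three theorems, each resting on the one before. Our main purpose is to give a direct proof of the last one, the stability criterion. We include short proofs of the other two, although the stability criterion no longer needs them.

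Throughout, $G$ is a graph with finitely many vertices and countably many edges.

\bigskip

{\bf Theorem} (Theorem \ref{decomposition}) {\it Let $G$ be the union of edge-disjoint subgraphs $G_1\neq G$ and $G_2$ with $n$ common vertices, where no edge of $G_2$ ends in $G_1$. Then
$$C^*(G)\cong\begin{cases}
(C^*(G_1)\oplus\mathbb C)\ast_{\mathbb C^{n+1}}C^*(G_2)&\text{if }G_2^0=G^0,\\
(C^*(G_1)\oplus\mathbb C)\ast_{\mathbb C^{n+2}}(C^*(G_2)\oplus\mathbb C)&\text{if }G_2^0\neq G^0.
\end{cases}$$}

\medskip

A C*-algebra is called {\it RFD} when its finite-dimensional representations separate its points.

\bigskip

{\bf Theorem} (Theorem \ref{RFD}) {\it $C^*(G)$ is RFD exactly when $G$ is finite and its cycles have no entries.}\footnote{This is the form stated in \cite[Section 4]{BS}. Finiteness of $G$ is left out in the introduction of that paper, but it is needed.}

\bigskip

The proof in \cite{BS} combines the decomposition with a theorem of Li and Shen \cite{LS} on amalgamated free products. The criterion has since been extended to all countable graphs by Bellier \cite{Bellier}, using groupoids, and to a class of ultragraphs by Gon\c{c}alves and Royer \cite{GR}, using also branching systems and a uniqueness theorem. For finitely many vertices, a look at the ranks of the vertex projections suffices.

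Operator norm stability asks that approximate representations by matrices be close to exact ones. The criterion for it involves a subgraph $\tilde G$ of $G$, whose definition is recalled in Section 5. We add a third condition, which is easier to work with. Call a vertex a {\it root} if it is a source or an infinite receiver that reaches no cycle, or if it lies on a cycle and reaches no other cycle.

\bigskip

{\bf Theorem} (Theorem \ref{main}) {\it The following are equivalent: $C^*(G)$ is matricially semiprojective; $\tilde G$ is finite; no root reaches an infinite emitter.}

\bigskip

The only earlier proof of this criterion that we know is the one in \cite{BS}. It uses the two theorems above, Schafhauser's characterization of quasidiagonal graph algebras \cite{Sch}, and the permanence of semiprojectivity under amalgamated free products. It then transfers lifting problems between $C^*(G)$ and $C^*(\tilde G)$, in one direction by an induction over infinite receivers.

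We use none of these steps, and we never form the algebra $C^*(\tilde G)$. We show that a vertex projection survives under some homomorphism to $\prod M_n/\bigoplus M_n$ exactly when the vertex is reached from a root. If such vertices emit finitely many edges, then only finitely many generators have to be lifted, and this can be done in one step. If one of them emits infinitely many edges, then its projection vanishes in every finite-dimensional representation, so a homomorphism under which it survives cannot lift.

Several ingredients are borrowed. Lemma \ref{vanishing} is a version of \cite[Th.~5.6]{BS}, and the idea of proving it by walking backwards comes from there. The matrices of Lemma \ref{model} are truncations of the usual representations on spaces of paths; see \cite{Chen}, and \cite{GR} for their use in the RFD problem. Approximation by finite sets of edges is a standard device \cite{RS}. Lemma \ref{lifting} adapts Blackadar's argument for the semiprojectivity of Cuntz--Krieger algebras \cite{Bl}; semiprojectivity of unital graph algebras in general was settled by Eilers and Katsura \cite{EK}. All these lemmas are proved in full below.

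\section{Preliminaries}

\subsection{Graph C*-algebras}

We use the conventions of \cite{BS,Rae}. The graph $G$ has vertex set $G^0$ and edge set $G^1$, and an edge $e$ goes from $s(e)$ to $r(e)$. A vertex is {\it singular} if it receives no edges (a {\it source}) or infinitely many (an {\it infinite receiver}), and {\it regular} otherwise. An {\it infinite emitter} is a vertex that emits infinitely many edges.

Paths are written from right to left, as $\mu=e_k\cdots e_1$ with $s(e_{i+1})=r(e_i)$. Here $e_1$ is the first edge and $e_k$ the last, $s(\mu)=s(e_1)$ and $r(\mu)=r(e_k)$. Vertices count as paths of length zero. A {\it cycle} is a closed path of positive length whose edges have distinct sources, taken up to rotation.\footnote{Allowing all closed paths as cycles would not change the set of entries or the graphs $G'$ and $\tilde G$ of Section 5, since each vertex of a closed path lies on a cycle made of edges of that path.} An {\it entry} to a cycle $c$ is an edge that ends on $c$ and does not belong to $c$.

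A vertex $w$ {\it reaches} a vertex $v$ if there is a path from $w$ to $v$. It reaches an edge $e$ if it reaches $s(e)$, and it reaches a cycle if it reaches a vertex of that cycle.

\begin{lemma}\label{walk}
Let $v\in N\subset G^0$. Then $v$ is reached from a vertex $w\in N$ that lies on a cycle or receives no edge from $N$.
\end{lemma}

\begin{proof}
Walk backwards from $v$ inside $N$. Since $N$ is finite, the walk stops or repeats a vertex.
\end{proof}

A {\it Cuntz--Krieger $G$-family} consists of mutually orthogonal projections $P_v$, $v\in G^0$, and partial isometries $S_e$, $e\in G^1$, with mutually orthogonal ranges, such that
\begin{itemize}
\item[(CK1)] $S_e^*S_e=P_{s(e)}$ for all $e$;
\item[(CK2)] $P_v=\sum_{r(e)=v}S_eS_e^*$ for all regular $v$;
\item[(CK3)] $S_eS_e^*\le P_{r(e)}$ for all $e$.
\end{itemize}
The algebra $C^*(G)$ is generated by a universal such family $(p_v,s_e)$, and its unit is $\sum_vp_v$. Put $s_\mu=s_{e_k}\cdots s_{e_1}$ and $s_v=p_v$. The relations give $s_\mu^*s_\mu=p_{s(\mu)}$, and they show that the elements $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$ span a dense subspace.

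All the generators are non-zero. Indeed, one obtains a Cuntz--Krieger family by giving each vertex a copy of $\ell^2$ and, unless the vertex is a source, splitting that copy into infinite-dimensional pieces indexed by the incoming edges.

\subsection{Amalgamated free products}

Let $\theta_i\colon D\to A_i$, $i=1,2$, be unital embeddings. The algebra $A_1\ast_DA_2$ is determined by the following property: its unital $*$-homomorphisms to a unital C*-algebra $B$ correspond, by restriction, to the pairs of unital $*$-homomorphisms $\pi_i\colon A_i\to B$ with $\pi_1\theta_1=\pi_2\theta_2$.

\subsection{Matricial semiprojectivity}

The letter $Q$ will denote a quotient $\prod F_n/\bigoplus F_n$ of bounded sequences by null sequences, where the $F_n$ are finite-dimensional C*-algebras.

\begin{definition}
A separable C*-algebra $A$ is {\bf matricially semiprojective} if, for every such $Q$, every $*$-homomorphism $A\to Q$ lifts to a $*$-homomorphism $A\to\prod F_n$.
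\end{definition}

The definition is also stated with $F_n=M_n$ only. Our proof covers both versions, since the lifts are constructed for arbitrary $F_n$ and the non-liftable maps for $F_n=M_n$.

The next two lemmas are well known. For the first, compare \cite{Bl}; for part (a) of the second, compare \cite{KPR} and \cite[Lemma 5.3]{BS}.

\begin{lemma}\label{Q}
{\rm(a)} If $u\in Q$ is a partial isometry and $uu^*\le u^*u$, then $uu^*=u^*u$.

{\rm(b)} Finitely many mutually orthogonal projections in $Q$ lift to mutually orthogonal projections, with zero lifted to zero.

{\rm(c)} Let $u\in Q$, and let $(P_n)$ and $(R_n)$ be projections lifting $u^*u$ and $uu^*$. Then $u$ has a lift $(U_n)$ with $U_n^*U_n=P_n$ and $U_nU_n^*=R_n$ for all large $n$.
\end{lemma}

\begin{proof}
(a) The element $u+1-u^*u$ is an isometry. It is unitary, because $\|x^*x-1\|=\|xx^*-1\|$ for all $x\in F_n$.

(b) Let $q_1,\dots,q_m$ be the non-zero projections, and lift $\sum_j jq_j$ to a self-adjoint sequence $(h_n)$. For large $n$ the spectrum of $h_n$ lies within $1/4$ of $\{0,\dots,m\}$. The spectral projections of the $h_n$ for $[j-1/4,j+1/4]$ therefore lift $q_j$.

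(c) Choose a lift $(x_n)$ with $x_n=R_nx_nP_n$. Then $x_n^*x_n-P_n\to0$ and $x_nx_n^*-R_n\to0$. Take for $U_n$ the partial isometry in the polar decomposition of $x_n$.
\end{proof}

\begin{lemma}\label{kill}
{\rm(a)} If $f$ is an entry to a cycle, then $s_f$ vanishes under every $*$-homomorphism $\varphi\colon C^*(G)\to Q$, and hence in every finite-dimensional representation.

{\rm(b)} If $v$ is an infinite emitter, then $p_v$ vanishes in every finite-dimensional representation.
\end{lemma}

\begin{proof}
(a) Read the cycle as a path $c$ from $v=r(f)$ to $v$. Then $s_c^*s_c=p_v$, and $s_cs_c^*+s_fs_f^*\le p_v$ because the last edge of $c$ is not $f$. Lemma \ref{Q}(a), applied to $\varphi(s_c)$, gives $\varphi(s_f)=0$. For the last assertion, embed a matrix algebra in a suitable $Q$ by constant sequences.

(b) The infinitely many projections $s_es_e^*$ with $s(e)=v$ are mutually orthogonal, and each is equivalent to $p_v$.
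\end{proof}

\section{The decomposition theorem}

Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ are non-empty subgraphs with $n$ common vertices and no common edges. Suppose that no edge of $G_2$ ends at a vertex of $G_1$. Put $W_i=G^0\setminus G_i^0$. We assume that $W_1\neq\emptyset$, since otherwise $G=G_1$.

Let $D$ be the algebra of functions on $G^0$ that are constant on $W_1$ and on $W_2$. Thus $D\cong\mathbb C^{n+1}$ if $G_2^0=G^0$, and $D\cong\mathbb C^{n+2}$ otherwise. Define
$$A_i=C^*(G_i)\oplus\mathbb C,\qquad \theta_i\colon D\to A_i,\qquad \theta_i(g)=\Big(\sum_{v\in G_i^0}g(v)p_v,\ g|_{W_i}\Big),$$
omitting the second summand when $W_i=\emptyset$. These are the embeddings of \cite[Th.~3.2 and 3.3]{BS}. The proof below uses the same observation on the relations as theirs, but treats both cases at once.

\begin{theorem}\label{decomposition}
$C^*(G)\cong A_1\ast_DA_2$.
\end{theorem}

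\begin{proof}
A unital $*$-homomorphism $\pi_i\colon A_i\to B$ amounts to a Cuntz--Krieger $G_i$-family in $B$. If $W_i=\emptyset$, its vertex projections are required to sum to $1$; otherwise $\pi_i(0,1)$ is the complement of their sum. Evaluate $\pi_1\theta_1$ and $\pi_2\theta_2$ on the indicator functions of the common vertices, of $W_1$ and of $W_2$. This shows that the pairs with $\pi_1\theta_1=\pi_2\theta_2$ correspond to the pairs of families that agree at the common vertices and satisfy $\sum_{v\in G^0}P_v=1$.

Projections with sum $1$ are mutually orthogonal. Moreover, the edges ending at a given vertex all lie in $G_1$ or all lie in $G_2$. So these pairs of families are exactly the Cuntz--Krieger $G$-families with $\sum_vP_v=1$, that is, the unital $*$-homomorphisms $C^*(G)\to B$. Hence $C^*(G)$ has the universal property of $A_1\ast_DA_2$.
\end{proof}

\section{Graphs whose C*-algebras are RFD}

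We start from a familiar fact about corners; compare \cite{KPR}.

\begin{lemma}\label{corner}
If $w$ is a source, or lies on a cycle without entries, then $p_wC^*(G)p_w$ is commutative.
\end{lemma}

\begin{proof}
The corner is densely spanned by the $s_\mu s_\nu^*$ with $r(\mu)=r(\nu)=w$ and $s(\mu)=s(\nu)$. For a source it is therefore $\mathbb Cp_w$.

In the other case read the cycle as a path $c$ from $w$ to $w$. Each vertex of $c$ receives exactly one edge. So every path $\nu$ ending at $w$ runs along $c$, and $s_\nu s_\nu^*=p_w$ by (CK2). If $\mu,\nu$ are as above and $\mu$ is at least as long as $\nu$, then $\mu=c^k\nu$ for some $k\ge0$, and $s_\mu s_\nu^*=s_c^kp_w$. Thus the corner is generated by its unitary $s_c$.
\end{proof}

\begin{theorem}\label{RFD}
$C^*(G)$ is RFD exactly when $G$ is finite and its cycles have no entries.
\end{theorem}

\begin{proof}
Let $C^*(G)$ be RFD. Its generators are non-zero, so Lemma \ref{kill} excludes entries and infinite emitters. In particular $G$ is finite.

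For the converse it suffices to show that every irreducible representation $\pi\colon C^*(G)\to B(H)$ is finite-dimensional. If it is not, the set $N$ of vertices $v$ for which $\pi(p_v)$ has infinite rank is non-empty. By (CK1) and (CK2), every regular vertex in $N$ receives an edge from $N$. Since $G$ is finite, Lemma \ref{walk} gives $w\in N$ that is a source or lies on a cycle. The corner $p_wC^*(G)p_w$ acts irreducibly on $\pi(p_w)H$, and it is commutative by Lemma \ref{corner}. So $\pi(p_w)$ has rank one, a contradiction.
\end{proof}

\section{Operator norm stability}

This section uses only Section 2. We first recall the subgraphs introduced in \cite{BS}. A path {\it leads to} a cycle $c$ if it ends on $c$ and uses no edge of $c$. The edges of all such paths, with their endpoints, form the subgraph $G'$. The edges of $\tilde G$ are the edges $e$ with at least one of the following properties:
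\begin{enumerate}
\item $e$ is reached from a vertex of a cycle that has no edge in $G'$;
\item $e$ is reached from no vertex of $G'$;
\item $e$ is reached from an endpoint of an edge with property (2);
\item $e$ is reached from a vertex $q$ that receives, from a single vertex, infinitely many edges outside $G'$.
\end{enumerate}
The vertices of $\tilde G$ are the endpoints of these edges, the isolated vertices of $G$, and the infinite receivers that receive no edge of $G'$. Since $G^0$ is finite, only the edges matter for the finiteness of $\tilde G$.

\begin{definition}
A vertex $w$ is a {\bf root} if
\begin{itemize}
\item[(R1)] $w$ is singular and reaches no cycle, or
\item[(R2)] $w$ lies on a cycle and reaches no other cycle.
\end{itemize}
\end{definition}

The first lemma only translates the definition of $\tilde G$.

\begin{lemma}\label{roots}
An edge belongs to $\tilde G$ if and only if it is reached from a root.
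\end{lemma}

\begin{proof}
A shortest path from a vertex to a cycle uses no edge of that cycle. Hence an edge $f$ lies in $G'$ if and only if $r(f)$ reaches a cycle not containing $f$. This has three consequences.
\begin{itemize}
\item[(i)] A cycle $c$ has no edge in $G'$ if and only if every cycle reached from $c$ contains all edges of $c$, that is, equals $c$. This means that the vertices of $c$ are roots.
\item[(ii)] A vertex $q$ is as in (4) if and only if it is an infinite receiver that reaches no cycle. Here we use that each cycle, and also $G^0$, is finite.
\item[(iii)] A source lies outside $G'$ if and only if it reaches no cycle, that is, it is a root.
\end{itemize}

Let $e$ be reached from a root $w$. If $w$ is not a source, then $e$ satisfies (1) or (4), by (i) and (ii). If $w$ is a source, then the edges it emits are reached only from $w$. They satisfy (2) by (iii), so $e$ satisfies (3).

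Conversely, an edge satisfying (1) or (4) is reached from a root, by (i) and (ii). Let $e$ satisfy (2). By Lemma \ref{walk} with $N=G^0$, it is reached from a source or from a cycle. That source or cycle has no vertex in $G'$, so (iii) or (i) shows that $e$ is reached from a root. The same then follows for edges satisfying (3).
\end{proof}

The next two lemmas determine which vertex projections can survive in $Q$.

\begin{lemma}\label{vanishing}
If $\varphi\colon C^*(G)\to Q$ is a $*$-homomorphism and $\varphi(p_v)\neq0$, then $v$ is reached from a root.
\end{lemma}

\begin{proof}
Let $N=\{y\in G^0:\varphi(p_y)\neq0\}$. By (CK1) and (CK2), every regular vertex in $N$ receives an edge from $N$. So by Lemma \ref{walk}, $v$ is reached from some $w\in N$ that is singular or lies on a cycle.

Let $\mu$ be a path starting at $w$. Then $\varphi(s_\mu^*s_\mu)=\varphi(p_w)\neq0$, so $\mu$ contains no entry, by Lemma \ref{kill}(a). If $\mu$ ends on a cycle $c$, it therefore lies entirely in $c$, since its last edge outside $c$ would be an entry. It follows that every cycle reached from $w$ passes through $w$, and that any two cycles through $w$ coincide. So $w$ is a root.
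\end{proof}

\begin{lemma}\label{model}
If $v$ is reached from a root $w$, then there is a $*$-homomorphism $\varphi\colon C^*(G)\to\prod M_n/\bigoplus M_n$ with $\varphi(p_v)\neq0$.
\end{lemma}

\begin{proof}
Let $X$ be the set of paths that start at $w$ and visit no vertex twice, including the path $w$ of length zero. For $\mu\in X$ and an edge $e$ with $s(e)=r(\mu)$, put
$$e\cdot\mu=\begin{cases}e\mu&\text{if }e\mu\in X,\\ w&\text{otherwise.}\end{cases}$$
In the second case $e$ closes a cycle reached from $w$. Under (R1) this never happens. Under (R2) it happens for exactly one pair $(e,\mu)$, the one for which $e\mu$ is the cycle through $w$. Thus $(e,\mu)\mapsto e\cdot\mu$ is injective, and $r(e\cdot\mu)=r(e)$.

Choose finite sets $\emptyset=E_1\subseteq E_2\subseteq\cdots$ with union $G^1$, and let $X_n$ consist of the paths in $X$ with all edges in $E_n$. Each $X_n$ is finite. By repeating terms of the sequence $(E_n)$ we arrange that $|X_n|\le n$, and we regard $B(\ell^2(X_n))$ as a corner of $M_n$. For $y\in G^0$ let $P_{y,n}$ be the projection onto the span of the basis vectors $\delta_\mu$ with $r(\mu)=y$. For $e\in G^1$ put
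$$S_{e,n}\delta_\mu=\begin{cases}\delta_{e\cdot\mu}&\text{if }e\in E_n\text{ and }s(e)=r(\mu),\\ 0&\text{otherwise.}\end{cases}$$

The $P_{y,n}$ are mutually orthogonal. By the first paragraph, the $S_{e,n}$ are partial isometries with mutually orthogonal ranges, (CK3) holds, and (CK1) holds as soon as $e\in E_n$. For (CK2) we need every path in $X_n$ with regular range to have the form $e\cdot\mu$ with $e\in E_n$ and $\mu\in X_n$. This is clear for paths of positive length. If $w$ is regular, then it satisfies (R2), and it has this form as soon as $E_n$ contains the cycle through $w$.

So each relation holds for all large $n$, and the sequences $(P_{y,n})_n$ and $(S_{e,n})_n$ define a $*$-homomorphism $\varphi$ to the quotient. A shortest path from $w$ to $v$ lies in $X_n$ for all large $n$, so $\varphi(p_v)\neq0$.
\end{proof}

\begin{lemma}\label{lifting}
Let $\varphi\colon C^*(G)\to Q$ be a $*$-homomorphism for which the set $E=\{e\in G^1:\varphi(s_e)\neq0\}$ is finite. Then $\varphi$ lifts.
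\end{lemma}

\begin{proof}
The finitely many projections
$$q_e=\varphi(s_es_e^*)\quad(e\in E),\qquad q_v=\varphi(p_v)-\sum_{e\in E,\ r(e)=v}q_e\quad(v\in G^0)$$
are mutually orthogonal. Lift them to projections $R_e$ and $R_v$ as in Lemma \ref{Q}(b), and put
$$P_v=R_v+\sum_{e\in E,\ r(e)=v}R_e.$$
The $P_v$ are mutually orthogonal projections lifting the $\varphi(p_v)$. Since zero was lifted to zero, $R_v=0$ for regular $v$, and $P_v=0$ whenever $\varphi(p_v)=0$.

For $e\in E$, Lemma \ref{Q}(c) gives a lift $S_e$ of $\varphi(s_e)$ such that
$$S_e^*S_e=P_{s(e)},\qquad S_eS_e^*=R_e$$
in all but finitely many coordinates. As $E$ is finite, there are finitely many exceptional coordinates in total. We set them to zero in all the lifts, so that these equalities hold exactly.

For $e\notin E$ put $S_e=0$. Then $\varphi(p_{s(e)})=0$, so $P_{s(e)}=0$ and (CK1) holds for these edges too. The ranges of the $S_e$ are mutually orthogonal, and (CK2) and (CK3) follow from the formula for $P_v$. Thus $(P_v,S_e)$ is a Cuntz--Krieger family in $\prod F_n$, and it defines a lift of $\varphi$.
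\end{proof}

\begin{theorem}\label{main}
For a graph $G$ with finitely many vertices, the following are equivalent:
\begin{itemize}
\item[(a)] $C^*(G)$ is matricially semiprojective;
\item[(b)] $\tilde G$ is finite;
\item[(c)] no root reaches an infinite emitter.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (b) and (c) are equivalent by Lemma \ref{roots}, since $G^0$ is finite.

Assume (c), and let $\varphi\colon C^*(G)\to Q$ be a $*$-homomorphism. If $\varphi(s_e)\neq0$, then $s(e)$ is reached from a root, by (CK1) and Lemma \ref{vanishing}. There are only finitely many such edges, so $\varphi$ lifts by Lemma \ref{lifting}. This proves (a).

Assume that (c) fails, and let $v$ be an infinite emitter reached from a root. Lemma \ref{model} gives $\varphi\colon C^*(G)\to\prod M_n/\bigoplus M_n$ with $\varphi(p_v)\neq0$. By Lemma \ref{kill}(b), every $*$-homomorphism $C^*(G)\to\prod M_n$ sends $p_v$ to zero. So $\varphi$ does not lift, and (a) fails.
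\end{proof}

\end{document}
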